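\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nilp}{\mathrm{Nilp}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Nilpotent opers and factorization]{Nilpotent opers, factorization of differential operators and Frobenius-destabilized bundles}
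\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve in characteristic $p>0$. Joshi and Pauly proved that the $\PGL(r)$-opers on $X$ with nilpotent $p$-curvature form a finite scheme. We give a short elementary proof. The scalar operator of a nilpotent oper is a right factor of $\partial^{pr}$, and multiplication of monic operators is a finite morphism because the ring of differential operators has no zero divisors. The same argument shows that the Hitchin-Mochizuki morphism is finite. It uses neither semistable reduction nor a degeneration to Higgs bundles. We also give short proofs of the theorems of Joshi and Pauly on the oper-polygon and on Frobenius-destabilized bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The statement of the results}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $X$ is a smooth projective curve over $k$ of genus $g\geq 2$, and $r\geq 2$ is an integer. We write $\Omega$ for the canonical bundle and $F$ for the absolute Frobenius morphism of $X$. The flag of an oper is always assumed to be complete.

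The $\PGL(r)$-opers on $X$ form an affine space $\Op_{\PGL(r)}$. The characteristic polynomial of the $p$-curvature defines the \emph{Hitchin-Mochizuki morphism} $\HM$ on this space, and its fibre over $0$ is the scheme $\Nilp_r(X)$ of nilpotent opers (see section \ref{secHM}). Our purpose is to give a simple proof of the following theorem of Joshi and Pauly \cite[Theorem 1.1.1]{JP}, which for $r=2$ is due to Mochizuki \cite{Mo}.

\begin{thm}\label{main}
The scheme $\Nilp_r(X)$ is finite over $k$.
\end{thm}

The proof goes as follows. At the generic point of $X$ an oper is given by a monic differential operator $D$ of order $r$, and its $p$-curvature is the action of $\partial^p$. If the oper is nilpotent, then
$$\partial^{pr}=MD$$
for a monic operator $M$. Both factors lie in fixed finite-dimensional vector spaces. As there are no zero divisors, multiplication is defined everywhere on the product of the two projective spaces. Its fibre over $\partial^{pr}$ is projective, and it lies in the affine chart where both leading coefficients are non-zero. So it is finite. With the Cayley-Hamilton theorem in place of nilpotence, one obtains that $\HM$ is a finite morphism (Theorem \ref{HMfinite}).

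We know of two earlier methods in arbitrary rank. Joshi and Pauly verify the valuative criterion of properness. For this they need the stability of opers, the semistable reduction theorem of \cite{LP}, the semicontinuity of Harder-Narasimhan polygons, and Theorem \ref{polygon} below. A shorter proof is due to Bezrukavnikov, Chen and Zhu \cite[Appendix A]{BT}; see Wakabayashi \cite{Wa} for pointed stable curves. They form the flat family of opers with $\lambda$-connection, extend the morphism equivariantly to this family, identify its fibre at $\lambda=0$ with the Frobenius morphism of the Hitchin base, and pass from graded to filtered rings. Their method also treats other reductive groups and gives the degree of $\HM$, two matters which are not part of Theorem \ref{main} and which we do not address. Our proof needs no deformation, no system of weights and no Higgs fields, and it never computes the $p$-curvature, even to leading order. Its ingredients are long division and the finiteness of a proper morphism between affine varieties.

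These ingredients have a history. Deducing the theorem from ``proper and affine'' is the strategy of \cite{JP}, and a remark in \cite[section 6.2]{JP} obtains properness in the case of zero $p$-curvature from a Quot-scheme. The passage from opers to scalar operators is standard \cite{BD}. Nilpotent scalar operators on the projective line were studied by Honda \cite{Ho} and by Dwork \cite{Dw}, whose accessory parameter problem is the genus zero counterpart of our question. That an operator divides a polynomial in $\partial^p$ (a power of $\partial^p$ in the nilpotent case) is classical, and underlies factorization algorithms in characteristic $p$; see \cite{Dw,vdP,Pa}. Bell, Heinle and Levandovskyy \cite[Proposition 3.3]{BHL} showed, using valuations, that a non-zero element of a domain over $k$ has finitely many factorizations, up to scalars, with factors in given finite-dimensional subspaces. Lemma \ref{key} is a relative version of this for monic operators, and we prove it with the map of projective spaces familiar from Hopf's lemma on bilinear maps. Our contribution is the observation that Theorem \ref{main} is an instance of this finiteness of factorizations.

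The introduction of \cite{JP} states two more theorems. Neither is needed for Theorem \ref{main}, but both have short proofs, which we include. Let $\sP_V$ be the Harder-Narasimhan polygon of a bundle $V$, and let $\sP_r^{oper}$ be the polygon with vertices $(i,i(r-i)(g-1))$ for $0\leq i\leq r$.

\begin{thm}[{\cite[Theorem 1.1.2]{JP}}]\label{polygon}
If $(V,\nabla)$ is a semistable local system of rank $r$ and degree $0$, then $\sP_V$ lies on or below $\sP_r^{oper}$. The two polygons coincide exactly when the Harder-Narasimhan filtration makes $(V,\nabla)$ an oper.
\end{thm}

As in \cite{JP}, we start from the known bound on the gaps between slopes. Counting slopes with multiplicity lets us replace their induction by the convexity of one function.

\begin{thm}[{\cite[Theorems 1.1.3 and 4.1.2]{JP}}]\label{destab}
Assume that $p>r(r-1)(r-2)(g-1)$, and let $V$ be a vector bundle of rank $r$ and slope $\mu$.
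\begin{enumerate}
\item If $V$ is stable and $F^*V$ is not semistable, then $V$ embeds in $F_*Q$ for a stable bundle $Q$ with $\rk(Q)<r$ and $\mu(Q)<p\mu$. When $\mu=0$ one can take $\deg(Q)=-1$.
\item If $V$ embeds in $F_*Q$ for a semistable bundle $Q$ with $\mu(Q)<p\mu$, then $V$ is semistable and $F^*V$ is not.
\end{enumerate}
\end{thm}

We follow \cite{JP} in reducing this to a bound on the subsheaves of $F_*Q$. We obtain the bound by adjunction, as Zhao \cite[section 2]{Zh} does when $Q$ is a line bundle. This avoids the canonical filtration of $F^*F_*Q$.

\tableofcontents

\section{Generalities}

\subsection{Differential operators}
Let $K$ be the function field of $X$, and fix $t\in K$ with $dt\neq 0$. Let $A$ be the ring of formal expressions $\sum_{i=0}^n a_i\partial^i$ with $a_i\in K$, multiplied by the rule
$$\partial a=a\partial+\frac{da}{dt}.$$
The field $k$ is central in $A$. In a product, orders add and leading coefficients multiply. In particular, $A$ has no zero divisors. We denote by $A_{<n}$ the left $K$-vector space of operators of order less than $n$.

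If $D$ is monic of order $r$, every $P\in A$ is uniquely of the form $MD+R$ with $R\in A_{<r}$. We call $M$ the \emph{quotient} of $P$ by $D$.

Let $H$ be a finite-dimensional $k$-vector space. A \emph{polynomial family} is a map $H\to A$ given by a finite sum $\omega\mapsto\sum_j f_j(\omega)P_j$, with $f_j\in k[H]$ and $P_j\in A$. Its values span a finite-dimensional space over $k$.

\begin{lem}\label{division}
Let $P_\omega$ and $D_\omega$ be polynomial families of monic operators of orders $n$ and $r$, with $n\geq r$. The quotients of $P_\omega$ by $D_\omega$ form a polynomial family of monic operators of order $n-r$.
\end{lem}

\begin{proof}
Sums, products and coefficients of polynomial families are polynomial families. Long division uses only these operations: for $j=n-r,\ldots,0$ one subtracts $a\partial^jD_\omega$ from the current remainder, where $a$ is the coefficient of $\partial^{j+r}$ in that remainder. In the first step $a=1$.
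\end{proof}

\subsection{The $p$-curvature}\label{secpcurv}
A \emph{local system} $(V,\nabla)$ is a vector bundle with a connection. Its generic fibre $V_K$ is a left $A$-module, on which $\partial$ acts as $\nabla(d/dt)$. The $p$-curvature $\psi:V\to V\otimes\Omega^{\otimes p}$ is the $\cO_X$-linear map whose value on a vector field $\xi$ is $\nabla(\xi)^p-\nabla(\xi^p)$; see \cite[section 5]{Ka}. The derivation $(d/dt)^p$ of $K$ kills $t$, so it is zero. Hence, if we trivialize $\Omega_K$ by $dt$,
\begin{equation}\label{psi}
\psi(u)=\partial^p u\qquad\text{for all } u\in V_K.
\end{equation}

\section{Opers}

\subsection{The scalar operator of an oper}

\begin{defi}
An \emph{oper} of rank $r$ is a local system $(V,\nabla)$ with a complete flag of subbundles $0=V_r\subset\cdots\subset V_1\subset V_0=V$ such that, for $1\leq i\leq r-1$, the connection maps $V_i$ into $V_{i-1}\otimes\Omega$ and induces an isomorphism $V_i/V_{i+1}\to (V_{i-1}/V_i)\otimes\Omega$. It is \emph{nilpotent} if $\psi$ is nilpotent. Given a line bundle $L$, an \emph{$L$-oper} is an oper with $V_{r-1}=L$.
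\end{defi}

Fix an $L$-oper $(V,\nabla_0,V_\bullet)$ and a non-zero rational section $v$ of $L$. Put
$$H=\Hom(V/V_1,V\otimes\Omega).$$
This is a finite-dimensional $k$-vector space. For each $\omega\in H$ the triple $(V,\nabla_0+\omega,V_\bullet)$ is an $L$-oper, since the oper conditions only involve the restriction of the connection to $V_1$. The next proposition is the usual dictionary of \cite{BD}, with a proof valid in every characteristic.

\begin{prop}\label{dictionary}
\begin{enumerate}
\item In any $L$-oper, the annihilator of $v$ is $AD$ for a unique monic operator $D$, and $D$ has order $r$.
\item Let $D_\omega$ be the operator of $\nabla_0+\omega$. The map $H\to A$, $\omega\mapsto D_\omega$, is injective and affine-linear over $k$.
\item Every $L$-oper is isomorphic to $(V,\nabla_0+\omega,V_\bullet)$ for exactly one $\omega\in H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(V',\nabla',V'_\bullet)$ be an $L$-oper and $x\in X$ a closed point. Choose $f,h\in K^*$ such that $fv$ generates $L$ at $x$ and $h\,d/dt$ generates the tangent bundle at $x$. This choice does not involve $V'$. By the oper conditions, the vectors
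\begin{equation}\label{basis}
(h\partial)^jf\cdot v,\qquad 0\leq j<r,
\end{equation}
form a basis of the stalk $V'_x$ adapted to the flag. The operator $(h\partial)^jf$ has order $j$. So $P\mapsto Pv$ is a $K$-linear isomorphism $A_{<r}\to V'_K$, and it takes $A_{<r-i}$ onto $(V'_i)_K$. Hence exactly one monic operator $D$ of order $r$ kills $v$, and division by $D$ gives (1).

For (2), put $e_j=\nabla_0(d/dt)^jv$ for $0\leq j<r$. An element $\omega\in H$ kills $e_0,\ldots,e_{r-2}$, and it is determined by
$$\omega(e_{r-1})=\sum_{j<r}a_j(\omega)\,e_j\otimes dt,$$
where the maps $a_j:H\to K$ are $k$-linear. Replacing $\nabla_0$ by $\nabla_0+\omega$ leaves $\partial^jv=e_j$ unchanged for $j<r$ and adds $\sum a_j(\omega)e_j$ to $\partial^rv$. Therefore $D_\omega=D_0-\sum_{j<r}a_j(\omega)\partial^j$, which proves (2).

For (3), consider the composite $V_K\cong A_{<r}\cong V'_K$, where $V$ carries $\nabla_0$. It matches the bases \eqref{basis} at every $x$, so it is an isomorphism of flagged bundles $V\cong V'$. It commutes with $\partial$ on $(V_1)_K$, because $\partial A_{<r-1}\subset A_{<r}$. Thus $\nabla'$ corresponds to $\nabla_0+\omega$ for some $\omega\in H$. An isomorphism of opers multiplies $v$ by a constant and so preserves $D$. Uniqueness now follows from (2).
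\end{proof}

\subsection{The Hitchin-Mochizuki morphism}\label{secHM}
For $\omega\in H$, let $T^r+c_1T^{r-1}+\cdots+c_r$ be the characteristic polynomial of the $p$-curvature of $\nabla_0+\omega$. By \eqref{psi} the $c_i$ depend polynomially on $\omega$. They define a morphism of affine spaces
$$\Char:H\lra B=\bigoplus_{i=1}^rH^0(X,\Omega^{\otimes pi}),\qquad \omega\mapsto(c_1,\ldots,c_r).$$

We now recall the definitions of \cite[sections 3.2, 3.3 and 6.1]{JP}. They are made there for $p>r$ and $p\nmid g-1$, hypotheses which our arguments do not use. Choose a theta-characteristic $\theta$ and take $L=\theta^{\otimes(r-1)}$. The $\PGL(r)$-opers are identified with the isomorphism classes of $L$-opers whose determinant is the trivial local system $(\cO_X,d)$. Let $\nabla_0$ be one of them. By Proposition \ref{dictionary}(3) the others correspond to the $\omega\in H$ of trace zero. This recovers the affine space used in \cite{JP}:
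$$\Op_{\PGL(r)}=\Hom(V/V_1,V_1\otimes\Omega)\subset H.$$
The morphism $\HM$ is the restriction of $\Char$ to $\Op_{\PGL(r)}$, with the target $B$ replaced by a linear subspace containing the image. (The subspace consists of the tuples with $c_1=0$ which are pulled back from the Frobenius twist of $X$.) This change of target affects neither fibres nor finiteness. In particular, as schemes,
$$\Nilp_r(X)=\HM^{-1}(0)=\Op_{\PGL(r)}\cap\Char^{-1}(0).$$

\section{Finiteness of the scheme of nilpotent opers}

\subsection{Multiplication of monic operators}
By a \emph{monic space of order $n$} we mean a non-empty finite-dimensional affine $k$-subspace of $A$ whose elements are monic of order $n$. For example, the affine span of a polynomial family of monic operators of order $n$ is a monic space. So is the affine span of the products of the elements of two monic spaces.

\begin{lem}\label{key}
Let $\bM$, $\bD$, $\bP$ be monic spaces of orders $m$, $r$, $m+r$, with $\bM\cdot\bD\subset\bP$. Then multiplication $\bM\times\bD\to\bP$ is a finite morphism.
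\end{lem}

\begin{proof}
Let $\overline{\bD}$ be the projective space of lines in the $k$-linear span of $\bD$. On this span the coefficient of $\partial^r$ is a $k$-valued linear form $\ell$, and $\bD=\{\ell=1\}$. So $\bD$ is the affine chart $\{\ell\neq0\}$ of $\overline{\bD}$. We use the same notation for $\bM$ and $\bP$.

Multiplication is $k$-bilinear and has no zero divisors. Since $k$ is algebraically closed, it defines a morphism
$$\overline{\bM}\times\overline{\bD}\lra\overline{\bP},$$
which is proper because its source is projective. As $\ell(MD)=\ell(M)\ell(D)$, the inverse image of $\bP$ is exactly $\bM\times\bD$. Thus $\bM\times\bD\to\bP$ is a proper morphism of affine varieties, and so it is finite.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}
By Proposition \ref{dictionary}(2), $\bD=\{D_\omega:\omega\in H\}$ is a monic space isomorphic to $H$. Let $M_\omega$ be the quotient of $\partial^{pr}$ by $D_\omega$. By Lemma \ref{division}, all the $M_\omega$ lie in one monic space $\bM$.

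Suppose that $\nabla_0+\omega$ is nilpotent. Then $\partial^{pr}v=\psi^r(v)=0$ by \eqref{psi}, so Proposition \ref{dictionary}(1) gives
$$M_\omega D_\omega=\partial^{pr}.$$
By Lemma \ref{key}, only finitely many pairs in $\bM\times\bD$ have this product. Hence only finitely many $\omega\in H$ give nilpotent opers. So $\Nilp_r(X)$ is a closed subscheme of the affine space $H$ with finitely many $k$-points, and therefore it is finite. \qed

\begin{cor}
For any line bundle $\Lambda$ there are, up to isomorphism, finitely many nilpotent opers of rank $r$ with $\det V\cong\Lambda$. In particular this holds for opers with zero $p$-curvature.
\end{cor}

\begin{proof}
The line bundle $L=V_{r-1}$ satisfies $L^{\otimes r}\cong\Lambda\otimes\Omega^{\otimes r(r-1)/2}$, which leaves finitely many choices. The argument above applies to each $L$ for which an $L$-oper exists.
\end{proof}

\begin{rem}
The operator $\partial^{pr}$ has infinitely many monic factorizations in $A$. Indeed it is central, so it equals $(f\partial f^{-1})^{pr}$ for every $f\in K^*$. The projectivity of $X$ is what confines the factors to finite-dimensional spaces.
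\end{rem}

\subsection{Finiteness of the Hitchin-Mochizuki morphism}
The next statement, which appears as a remark in \cite[section 6.1]{JP} and is proved in \cite{BT}, follows in the same way.

\begin{thm}\label{HMfinite}
The morphisms $\Char:H\to B$ and $\HM$ are finite.
\end{thm}

\begin{proof}
For $c\in B$, regard the $c_i$ as elements of $K$ by means of $dt$, and put $P(c)=\partial^{pr}+\sum_{i=1}^r c_i\partial^{p(r-i)}$. By \eqref{psi} and the Cayley-Hamilton theorem, $P(\Char(\omega))$ kills $v$ in the oper $\nabla_0+\omega$. Hence
$$P(\Char(\omega))=N_\omega D_\omega,$$
where $N_\omega$ is a polynomial family of monic operators by Lemma \ref{division}. Let $\bM$ be its affine span, and let $\bP$ be a monic space containing $\bM\cdot\bD$ and $P(B)$. Since $H\cong\bD$, the map $\omega\mapsto(N_\omega,D_\omega)$ is the graph of a morphism, hence a closed immersion $H\to\bM\times\bD$. By Lemma \ref{key}, $P\circ\Char:H\to\bP$ is finite. Thus $k[H]$ is a finite module over $k[\bP]$, and a fortiori over $k[B]$. Restricting to the closed subspace $\Op_{\PGL(r)}$ gives the assertion on $\HM$.
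\end{proof}

\section{Harder-Narasimhan polygons}

\subsection{Gaps between slopes}
Let $V$ be a vector bundle of rank $n\geq1$. We list its Harder-Narasimhan slopes as $\lambda_1\geq\cdots\geq\lambda_n$, repeating each one as often as the rank of its graded piece. Then $\mu_{max}(V)=\lambda_1$ and $\mu_{min}(V)=\lambda_n$, and the height of $\sP_V$ over the integer $i$ is $\lambda_1+\cdots+\lambda_i$. Recall that a non-zero map of bundles $U\to U'$ forces $\mu_{min}(U)\leq\mu_{max}(U')$.

A local system $(V,\nabla)$ is \emph{semistable} if no $\nabla$-invariant subsheaf has slope greater than $\mu(V)$. The first assertion below is well known \cite{SB,Su,LP}; for the second see \cite[Proposition 2.1]{Zh}.

\begin{lem}\label{gaps}
If $(V,\nabla)$ is semistable of rank $n$, then $\lambda_i-\lambda_{i+1}\leq 2g-2$ for $1\leq i<n$. Consequently
$$\mu(V)\leq\mu_{min}(V)+(n-1)(g-1).$$
\end{lem}

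\begin{proof}
If $\lambda_i>\lambda_{i+1}$, the Harder-Narasimhan filtration has a term $U_i$ of rank $i$. Its slope exceeds $\mu(V)$, so it is not $\nabla$-invariant. The $\cO_X$-linear map
\begin{equation}\label{beta}
\beta_i:U_i\lra(V/U_i)\otimes\Omega
\end{equation}
induced by $\nabla$ is therefore non-zero, whence $\lambda_i\leq\lambda_{i+1}+2g-2$. For the last assertion, average the inequalities $\lambda_i\leq\lambda_n+(n-i)(2g-2)$ over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{polygon}}
Both polygons are linear between consecutive integers. The difference of their heights over $i$ is
$$\phi(i)=\lambda_1+\cdots+\lambda_i-i(r-i)(g-1).$$
We have $\phi(0)=\phi(r)=0$, and by Lemma \ref{gaps}
$$\phi(i+1)-2\phi(i)+\phi(i-1)=2g-2-(\lambda_i-\lambda_{i+1})\geq0.$$
So $\phi$ is convex and $\phi\leq0$. Moreover $\phi=0$ if and only if every gap $\lambda_i-\lambda_{i+1}$ equals $2g-2$. This is clearly the case if the Harder-Narasimhan filtration is an oper flag.

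For the converse we argue as in \cite{JP}. If all gaps equal $2g-2>0$, the filtration is a complete flag $0=U_0\subset\cdots\subset U_r=V$. Let $1\leq i<r$. All slopes of the source of $\beta_i$ are at least $\lambda_i$, and those of $U_{i-1}$ are larger than $\lambda_i$. All slopes of the target are at most $\lambda_i$, and those of $(V/U_{i+1})\otimes\Omega$ are smaller than $\lambda_i$. Hence $\beta_i$ factors through a map
$$U_i/U_{i-1}\lra(U_{i+1}/U_i)\otimes\Omega.$$
This is a non-zero map of line bundles of equal degree, so it is an isomorphism. Thus $V_i=U_{r-i}$ is an oper flag. \qed

\section{Applications to Frobenius-destabilized vector bundles}

In this section we assume $p>r(r-1)(r-2)(g-1)$.

\subsection{Subsheaves of $F_*Q$}
By Cartier's theorem \cite[Theorem 5.1]{Ka}, the pull-back $F^*W$ of a bundle $W$ has a canonical connection whose invariant subsheaves are the pull-backs of the subsheaves of $W$. If $W$ is semistable, this local system is therefore semistable.

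\begin{lem}\label{sub}
Let $\mu\in\frac1r\mathbb{Z}$, and let $Q$ be a semistable bundle with $\mu(Q)<p\mu$. Every non-zero subsheaf $W\subset F_*Q$ of rank less than $r$ satisfies $\mu(W)\leq\mu$.
\end{lem}

\begin{proof}
Suppose $\mu(W)>\mu$. Replacing $W$ by its maximal destabilizing subsheaf, we may assume that it is semistable, of rank $w<r$. Then $\mu(W)-\mu\geq\frac1{rw}$. The adjoint map $F^*W\to Q$ is non-zero, so $\mu_{min}(F^*W)\leq\mu(Q)<p\mu$. Lemma \ref{gaps} applied to $F^*W$ gives
$$\frac{p}{rw}\leq p\mu(W)-p\mu<(w-1)(g-1).$$
Hence $p<rw(w-1)(g-1)\leq r(r-1)(r-2)(g-1)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{destab}}
(1) We first find a non-zero map $F^*V\to Q$ with $Q$ as in the statement. For general $\mu$, take a stable quotient of $F^*V$ of slope $\mu_{min}(F^*V)<p\mu$. Its rank is less than $r$.

If $\mu=0$, the dual $(F^*V)^*$ has degree $0$ and contains subsheaves of positive degree. Choose such a subsheaf $S$ of least rank; this rank is less than $r$. Passing to a subsheaf of finite colength, we arrange that $\deg(S)=1$. Every subsheaf of $S$ of smaller rank has degree at most $0$, so $S$ is stable. Take $Q=S^*$.

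In both cases adjunction gives a non-zero map $V\to F_*Q$. If it were not injective, its image would have rank less than $r$ and, since $V$ is stable, slope greater than $\mu$. This contradicts Lemma \ref{sub}.

(2) Lemma \ref{sub} shows that $V$ is semistable. The adjoint map $F^*V\to Q$ is non-zero, so $\mu_{min}(F^*V)\leq\mu(Q)<\mu(F^*V)$, and $F^*V$ is not semistable. \qed

\begin{thebibliography}{BHL}

\bibitem[BD]{BD} A. Beilinson, V. Drinfeld, \emph{Opers}, arXiv:math/0501398.

\bibitem[BHL]{BHL} J. P. Bell, A. Heinle, V. Levandovskyy, \emph{On noncommutative finite factorization domains}, Trans. Amer. Math. Soc. 369 (2017), 2675--2695; arXiv:1410.6178.

\bibitem[BT]{BT} R. Bezrukavnikov, R. Travkin, \emph{Quantization of Hitchin integrable system via positive characteristic}, with an appendix by R. Bezrukavnikov, T.-H. Chen and X. Zhu, arXiv:1603.01327.

\bibitem[Dw]{Dw} B. Dwork, \emph{Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990), 749--786.

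\bibitem[Ho]{Ho} T. Honda, \emph{Algebraic differential equations}, Symposia Mathematica XXIV, Academic Press, 1981, 169--204.

\bibitem[JP]{JP} K. Joshi, C. Pauly, \emph{Hitchin-Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. 274 (2015), 39--75; arXiv:0912.3602.

\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem[LP]{LP} Y. Laszlo, C. Pauly, \emph{On the Hitchin morphism in positive characteristic}, Internat. Math. Res. Notices (2001), 129--143.

\bibitem[Mo]{Mo} S. Mochizuki, \emph{A theory of ordinary $p$-adic curves}, Publ. Res. Inst. Math. Sci. 32 (1996), 957--1152.

\bibitem[Pa]{Pa} R. Pag\`es, \emph{Factoring differential operators over algebraic curves in positive characteristic}, arXiv:2208.11365.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998), 659--664.

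\bibitem[Su]{Su} X. Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999), 41--52.

\bibitem[vdP]{vdP} M. van der Put, \emph{Differential equations in characteristic $p$}, Compositio Math. 97 (1995), 227--251.

\bibitem[Wa]{Wa} Y. Wakabayashi, \emph{A theory of dormant opers on pointed stable curves}, arXiv:1411.1208.

\bibitem[Zh]{Zh} Y. Zhao, \emph{Maximally Frobenius-destabilized vector bundles over smooth algebraic curves}, arXiv:1408.5117.

\end{thebibliography}

\end{document}
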